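\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newcommand{\qed}{\unskip\nobreak\quad$\Box$}

\begin{document}
\title{A short proof for the Ramsey number of\\ a connected triangle matching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gy\'arf\'as and S\'ark\"ozy proved that $R(c(nK_3),c(nK_3))=7n-2$ for
$n\ge 2$, where $c(nK_3)$ stands for any connected graph with $n$
vertex disjoint triangles. We give a short proof, based on a single
exchange argument, that uses no Ramsey number other than
$R(K_3,K_3)=6$. The same argument gives the version for almost
complete graphs that is needed in applications of the Regularity
Lemma.
\end{abstract}

\section{Introduction}

We write $nG$ for $n$ vertex disjoint copies of a graph $G$, and
$c(nG)$ for an arbitrary connected graph containing $nG$. The Ramsey
number $R(G_1,\dots,G_r)$ is the least $N$ such that every
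$r$-coloring of the edges of $K_N$ has, for some $i$, a copy of $G_i$
in color $i$. Our colors are red, blue and (in Section
\ref{perturbed} only) white, in this order. A {\em red component} is
the vertex set of a component of the red graph, possibly a single
vertex; blue components are defined similarly. Note that no edge
between two different red components is red.

Burr, Erd\H{o}s and Spencer \cite{BES} showed that $R(nK_3,nK_3)=5n$
for $n\ge 2$. Gy\'arf\'as and S\'ark\"ozy found that more vertices are
needed if the triangles must lie in one component of their color.

\begin{theorem}[\cite{GS}]\label{main}
For $n\ge 2$, $R(c(nK_3),c(nK_3))=7n-2$.
\end{theorem}

The lower bound comes from the following coloring of $K_{7n-3}$, given
in \cite{GS} and a special case of a construction of Burr \cite{B}.
Take two disjoint red copies of $K_{3n-1}$ and $n-1$ further vertices,
and make all remaining edges blue. Every red component has fewer than
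$3n$ vertices, and every blue triangle uses one of the $n-1$ further
vertices. So neither color contains a $c(nK_3)$.

The proof of the upper bound in \cite{GS}, the only one we know of,
has three ingredients: the theorem of Burr, Erd\H{o}s and Spencer, the
auxiliary result $R(c(nK_3),mK_2)=3n+m-1$ for $m\le n$, and an
analysis of four cases according to the orders of the two largest red
components. The purpose of this note is to give a proof that needs
none of the three. The idea is to take a largest family of disjoint
blue triangles, {\em admitting only triangles that do not lie inside a
red component}. If the uncovered vertices all belong to one red
component, we finish greedily. If not, half of them form a red clique,
and one exchange shows that each triangle of the family can contribute
a vertex to a red triangle based in this clique.

The closest earlier argument is due to Roberts \cite{R}, who proved
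that
$$R(c(nK_r),c(nK_r))=(r^2-r+1)n-r+1$$
for $r\ge 4$ and $n\ge R(K_r,K_r)$. (For $r=4$, Kanopthamakun and
Vichitkunakorn \cite{KV} extended this to $n\ge 3$.) Roberts also
removes a largest family of disjoint cliques in the connected color,
finds large cliques of the other color in what remains, and applies
exchanges. His family is unrestricted, so its members come in two
types, and the type with three vertices attached to the same large
clique needs further arguments. The restriction above, which is the
new point of this note, eliminates that type. Our first step (one
color is connected) is as in \cite{GS}, and our last step (building
red triangles on vertices with at most one blue neighbor in a red
clique) is taken from the proof of Lemma 2 there.

Theorem \ref{main} was motivated by the Ramsey number of the square of
a cycle. In \cite{GS} a perturbed form of it is combined with the
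Regularity and Blow-up Lemmas to show that the square of an $n$-cycle
has Ramsey number about $7n/3$ if a bounded number of its short
diagonals may be omitted. With all diagonals present the answer is
larger: Allen, Mergoni Cecchelli, Roberts and Skokan \cite{AMRS}
proved that $R(C_{3n}^2,C_{3n}^2)=9n-3$ for large $n$.

Section \ref{proof} contains the whole proof of the upper bound in
Theorem \ref{main}. Section \ref{perturbed} is a supplement, showing
that the same proof gives the perturbed form. We have nothing to add
to the regularity argument of \cite{GS} and do not repeat it.

\section{The proof of Theorem \ref{main}}\label{proof}

Let the edges of $K_{7n-2}$ be colored red and blue. The complement of
a disconnected graph is connected, so we may assume that the blue
graph is connected. We may then also assume that there is no blue
$nK_3$. We shall find $n$ disjoint red triangles in one red component.

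Call a triangle {\em crossing} if it is blue and is not contained in a
red component. Choose disjoint crossing triangles $T_1,\dots,T_k$ with
$k$ as large as possible, and let $U$ be the set of uncovered
vertices. Then $0\le k\le n-1$, $|U|=7n-2-3k$, and $U$ contains no
crossing triangle.

\medskip
\noindent {\bf Case 1.} $U$ lies in one red component.

\noindent Using $R(K_3,K_3)=6$, remove monochromatic triangles from
$U$ one by one until at most five vertices remain. Among these
triangles and $T_1,\dots,T_k$ at most $n-1$ are blue. Since $n\ge 2$,
the red ones cover at least
$$(7n-2)-3(n-1)-5=4n-4>3(n-1)$$
vertices. So there are at least $n$ of them, all in the red component
containing $U$.

\medskip
\noindent {\bf Case 2.} $U$ meets more than one red component.

\noindent Three vertices from three different red components form a
crossing triangle, so $U$ meets exactly two red components, $A$ and
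$B$. Put $X=U\cap A$ and $Y=U\cap B$, where $|X|\ge |Y|\ge 1$. The set
$X$ is a red clique, because a blue edge in $X$ would form a crossing
triangle with any vertex of $Y$. From $k\le n-1$ we get
$2|X|\ge 7n-2-3k\ge 6n-2k-1$, and therefore
$$|X|\ge 3n-k.$$

\noindent {\bf Claim.} {\em Each $T_i$ has a vertex $p_i$ with at most
one blue neighbor in $X$.}

\smallskip
Suppose that every vertex of $T_i$ has at least two blue neighbors in
$X$. Since $T_i$ is crossing, the sets $T_i\setminus A$ and
$T_i\setminus B$ are nonempty, and their union is $T_i$. Hence we can
write $T_i=\{u,v,w\}$ with $u\notin A$ and $v\notin B$. Choose
distinct $x,x'\in X$ such that $vx$ and $wx'$ are blue, and choose any
$y\in Y$. Each of the edges $vy$, $xy$, $ux'$ joins two different red
components, so $vxy$ and $uwx'$ are disjoint crossing triangles.
Exchanging $T_i$ for these two contradicts the choice of $k$, and the
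claim follows.

\smallskip
For $i=1,\dots,k$ in turn, form a red triangle from $p_i$ and two
unused vertices of $X$. This is possible by the claim, since at each
step at least $|X|-2(k-1)\ge 3(n-k)+2\ge 3$ vertices of $X$ are
unused. Afterwards at least $3(n-k)$ vertices of $X$ are left, and
they give $n-k$ more red triangles. All $n$ triangles meet $X$, so
they lie in the red component $A$. \qed

\section{Perturbed version of Theorem \ref{main}}\label{perturbed}

A reduced graph obtained from the Regularity Lemma may miss a few
edges at each vertex. As in \cite{GS}, we color the missing edges
white and forbid a white star $K_{1,t}$. The following bound is proved
in \cite[Theorem 7]{GS} for $t\le 2n/3$.

\begin{theorem}\label{pert}
For $1\le t\le n$, $R(c(nK_3),c(nK_3),K_{1,t})\le 7n-2+7t$.
\end{theorem}

\noindent {\bf Proof.} Let $N=7n-2+7t$ and consider a $3$-coloring of
$K_N$ in which each vertex is on at most $t-1$ white edges. We use the
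following observation throughout.
\begin{itemize}
\item[$(*)$] Given $j$ vertices, any set of more than $jt$ vertices
contains a further vertex joined to none of them in white. In
particular, such a set contains a $K_{j+1}$ without white edges.
\end{itemize}

We first find an almost spanning component; this step is a special
case of \cite[Lemma 4]{GS}. Let $W$ be a largest component among the
red and blue ones, say blue. Every vertex has at least $(N-t)/2>2t$
neighbors in one of these two colors, so $|W|>2t$. Suppose that at
least $t$ vertices lie outside $W$. Then every vertex of $W$ has a red
neighbor outside $W$, and by $(*)$ any two vertices outside $W$ have a
common red neighbor in $W$. So the red graph is connected, contrary to
the choice of $W$. Thus $|W|\ge N-t+1=7n-1+6t$.

Delete all vertices outside $W$. We may assume that there is no blue
$nK_3$. In the remaining coloring define crossing triangles,
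$T_1,\dots,T_k$ and $U$ as in Section \ref{proof}. Then $k\le n-1$ and
$|U|\ge 7n-1+6t-3k>6t$.

\medskip
\noindent {\bf Case 1.} Some red component $A$ contains all but at
most $2t$ vertices of $U$.

\noindent By $(*)$ and $R(K_3,K_3)=6$, we can remove red or blue
triangles from $U\cap A$ until at most $5t$ of its vertices remain.
Counting as before, the red ones cover at least
$$(7n-1+6t)-3(n-1)-2t-5t=4n+2-t>3(n-1)$$
vertices, so $A$ contains a red $nK_3$.

\medskip
\noindent {\bf Case 2.} Every red component misses more than $2t$
vertices of $U$.

\noindent There is a partition $U=X\cup Y$ with $|X|\ge |Y|>2t$ such
that no red component meets both parts. Indeed, if some red component
has more than $2t$ vertices in $U$, let these vertices form one part.
Otherwise collect red components one at a time until they cover more
than $2t$ vertices of $U$. They then cover at most $4t$, leaving more
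than $2t$ for the other part.

By $(*)$, a blue edge inside one part would form a crossing triangle
with some vertex of the other part. So neither part contains a blue
edge. By $(*)$ again, any two vertices in the same part have a common
red neighbor there. Hence $X\subseteq A$ and $Y\subseteq B$ for two
different red components $A,B$. Also $2|X|\ge |U|\ge 6n-2k+6t$, so
$|X|\ge 3n-k+3t$.

We claim that each $T_i$ has a vertex $p_i$ with at most $t$ blue
neighbors in $X$. If not, write $T_i=\{u,v,w\}$ with $u\notin A$ and
$v\notin B$. Choose a blue neighbor $x'\in X$ of $w$ such that $ux'$
is not white, then a blue neighbor $x\in X\setminus\{x'\}$ of $v$, and
finally $y\in Y$ such that $vy$ and $xy$ are not white. Exchanging
$T_i$ for the crossing triangles $vxy$ and $uwx'$ contradicts the
choice of $k$.

Now we pick $n$ disjoint red triangles one by one, first $k$ triangles
each made of a $p_i$ and two vertices of $X$, then $n-k$ triangles
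inside $X$. They need $3n-k$ vertices of $X$ in total, so before each
step more than $3t$ vertices of $X$ are unused. For $i\le k$, more
than $t$ of these are red neighbors of $p_i$, and by $(*)$ two such
neighbors span a red edge. In the later steps $(*)$ gives a red
triangle among the unused vertices directly. All $n$ triangles lie in
$A$, so we have a red $c(nK_3)$. \qed

\end{document}
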